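\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,slashed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
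\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sS}{\slashed{S}}
\newcommand{\Ent}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Fcl}{F_{\mathrm{cl}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\YM}{YM}

\begin{document}

\title{The spectral action on noncommutative principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the spectral geometry of a noncommutative principal \(G\)-bundle to that of its base and its associated vector bundles, for \(G\) a compact connected Lie group. First, we answer a question of \'Ca\'ci\'c and Mesland: the least metric dimension of a principal \(G\)-spectral triple is \(\frac12(\dim G+\rk G)\), whereas a real structure forces dimension at least \(\dim G\), by monogamy of entanglement. Then, we prove a Kaluza--Klein theorem for all real principal bundles with totally geodesic orbits over a Connes--Landi manifold, without assuming that the total space is a deformation. Weyl's law and Fubini's theorem hold, and the second term of the spectral action consists of the Einstein--Hilbert action of the base and the Yang--Mills action of a canonical central part of the curvature. This Yang--Mills action is the Gaussian part of a L\'evy--Khintchine formula satisfied by the spectral actions of the associated vector bundles.
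\end{abstract}

\maketitle
\tableofcontents

Can one hear the curvature of a noncommutative principal bundle? Classically, one can: the second heat coefficient of a Kaluza--Klein metric contains both the Einstein--Hilbert action of the base and the Yang--Mills action of the connection. Noncommutative geometry has a substitute for each side of this statement, namely the \emph{spectral action} of Chamseddine--Connes~\cite{CC} and the \emph{strong connections} of Brzezi\'nski--Majid~\cite{BM} and Hajac~\cite{Hajac}, but the two were developed separately. \'Ca\'ci\'c--Mesland~\cite{CM} gave them a common setting, that of \emph{principal \(G\)-spectral triples}, and left its spectral theory open~\cite[\S 5]{CM}. They ask how integration on the total space is related to integration on the base and, as a first test, whether the total space must have metric dimension at least \(\dim G\). They single out a relation between the spectral action of the total space and the twisted spectral actions of the base as the step that would join the two theories.

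Spectral triples on total spaces have been constructed by D\k{a}browski--Sitarz~\cite{DS}, Gabriel--Grensing~\cite{GG}, and Schwieger--Wagner~\cite{SW22}, among others, and Farsi--Latr\'emoli\`ere~\cite{FL} have studied their collapse onto the base. Their spectral asymptotics seem to be known only in special cases. Dimension is additive for the crossed products of Hawkins--Skalski--White--Zacharias~\cite{HSWZ}, whose Dirac operator is a tensor sum, and a Connes--Landi deformation~\cite{CL} of a classical bundle has the classical spectrum. The Yang--Mills terms found on almost-commutative manifolds~\cite{CC,BvS} and noncommutative tori~\cite{EILS} come from inner fluctuations and involve no total space. The general problem presents two difficulties. The heat trace at time \(t\) involves all associated bundles with highest weight up to \(t^{-1/2}\), and these must be controlled uniformly without local trivialisations. Moreover, the curvature need not take values in the Lie algebra.

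\subsection*{Overview of results}

In \S\ref{dimsec}, we work over an arbitrary base. We show that every unital principal \(G\)-spectral triple satisfies
\[
 \dim D\geq\tfrac12(\dim G+\rk G)
\]
and that equality occurs for every \(G\) (Theorem~\ref{sharpthm}). Thus, the question of \'Ca\'ci\'c--Mesland has a positive answer precisely for tori. A real structure restores the expected bound: if \(D^G\) is the restriction of \(D\) to invariant vectors, then
\[
 \dim G\leq\dim D\leq\dim G+2\dim D^G
\]
(Theorem~\ref{realthm}). In particular, the total space is then finitely summable if and only if the base is. The proof treats the left and right actions as commuting quantum channels and applies strong subadditivity of entropy.

In \S\ref{heatsec}, we take the base to be a Connes--Landi manifold \(M_\theta\), for instance a closed spin manifold, a noncommutative torus, or \(S^4_\theta\), and we take the orbits to be totally geodesic. We show that the first-order condition forces the curvature of the associated bundles, with all its derivatives, to grow at most linearly in the highest weight. This yields additivity of dimension, Weyl's law, and Fubini's theorem (Theorem~\ref{weylthm}).

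In \S\ref{ymsec}, we compare the spectral actions. For a representation \(\pi\) of \(G\), the twisted spectral action of the base contains the Yang--Mills action \(\YM(\pi)\) of the associated bundle. We show that the curvature has a canonical \emph{classical part} \(\Fcl\), a \(\fg\)-valued \(2\)-form with central coefficients, and that
\[
 \YM(\pi)=\norm{\du\pi(\Fcl)}^2+\int_{G\setminus\{1\}}\norm{\pi(g)-1}_{\mathrm{HS}}^2\,\du\nu(g)
\]
for a L\'evy measure \(\nu\) that vanishes in the commutative case (Theorem~\ref{lkthm}). Our main result, Theorem~\ref{kkthm}, says that the second heat coefficient of the total space detects exactly the Gaussian term:
\[
 \Tr e^{-tD^2}=\frac{2^{\dim G}\rk\sS\,\Vol(G)}{(4\pi t)^{(\dim M+\dim G)/2}}\left(\Vol(M)-\frac{t}{12}\int_M\scal+\frac t6\norm{\Fcl}^2+o(t)\right).
\]
The error term cannot be improved, even on noncommutative \(3\)-tori. Remaining questions are collected in \S\ref{outlook}.

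\subsection*{Notation}

Let \(G\) be a compact connected Lie group of dimension \(m\geq1\). Fix an \(\Ad\)-invariant inner product on its Lie algebra \(\fg\) and an orthonormal basis \(X_1,\dotsc,X_m\). We write \(|g|\) for the distance from \(g\) to \(1\), \(\rho\) for the half-sum of positive roots, and \(\cO(G)\) for the algebra of matrix coefficients. The letters \(\pi,\sigma\) denote finite-dimensional unitary representations, with \(\pi\) acting on \(V_\pi\) of dimension \(d_\pi\). For \(\pi\in\widehat G\), let \(C_\pi\) be the eigenvalue of the Casimir element \(-\sum_aX_a^2\), and let \(\wt\pi\coloneqq(1+C_\pi)^{1/2}\). By Weyl's dimension formula,
\begin{equation}\label{sums}
 \sum_{\pi\in\widehat G}d_\pi\wt\pi^{-s}<\infty\iff s>\frac{m+\rk G}2,\qquad
 \sum_{\pi\in\widehat G}d_\pi^2\wt\pi^{-s}<\infty\iff s>m.
\end{equation}
The dominant weights are the lattice points of a rational polyhedral cone. Hence, there is a finite set of \emph{generating representations} such that every \(\pi\in\widehat G\) occurs in a tensor product of at most \(C\wt\pi\) of them. Positive constants \(C,c\) are independent of \(\pi\) unless stated otherwise.

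Algebras of spectral triples are unital and trivially graded. For \(T\) self-adjoint, \(\Lip(T)\) is the algebra of bounded operators that preserve \(\Dom T\) and have bounded commutator with \(T\). We set
\[
 Z(T;s)\coloneqq\Tr(1+T^2)^{-s/2},\qquad\dim T\coloneqq\inf\{s>0\mid Z(T;s)<\infty\},
\]
and call \(\dim T\) the \emph{metric dimension}. We write \(T\) for \(T\otimes1\), and \(\tr\) for the sum of the diagonal entries of a matrix.

\section{Metric dimension}\label{dimsec}

On a classical principal bundle, the bundle associated with \(\pi\) has rank \(d_\pi\), so that \(\pi\) accounts for at least \(d_\pi^2\) eigenvalues of size \(O(\wt\pi)\). In this section, we show that principality alone guarantees only \(d_\pi\) such eigenvalues, and that the missing factor comes from the real structure.

\subsection{Frames}

Let \(U\) be a strongly continuous unitary representation of \(G\) on a separable Hilbert space \(H\neq0\), let \(\alpha\coloneqq\Ad U\), and let \(T\) be a \(G\)-invariant self-adjoint operator. Let \(T_\pi\) be the restriction of \(T\) to \(H(\pi)\coloneqq(H\otimes V_\pi)^G\), and let \(T^G\) be its restriction to \(H^G\). Then \(T\) is the direct sum over \(\pi\in\widehat G\) of \(d_\pi\) copies of \(T_\pi\).

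\begin{definition}[cf.\ Schwieger--Wagner~\cite{SW17}]
 Let \(\cA\) be a \(G\)-invariant unital \(\ast\)-algebra of bounded operators on \(H\). A \emph{frame} for \(\pi\) over \(\cA\) is an isometry \(W:H\otimes V_\pi\to H\otimes K\), with \(K\) finite-dimensional and with matrix entries in \(\cA\), such that \(\alpha_g(W)=W\pi(g)\) for all \(g\in G\). We call \(\cA\) \emph{principal} if every \(\pi\) has a frame. A \emph{real structure} is an antiunitary \(J\) commuting with \(U\), such that \(JT=\pm TJ\) and \(\cA^\circ\coloneqq J\cA J^{-1}\) commutes with \(\cA\).
\end{definition}

A frame intertwines \(U\otimes\pi\) with \(U\otimes1\), and so maps \(H(\pi)\) into \(H^G\otimes K\). Since \(W^\ast W=1\), the subspace \(H^G\) is cyclic for every principal algebra; in particular, \(H^G\neq0\). If \(\cA\) is principal, then so is \(\cA^\circ\), because \(J\) turns frames for \(\pi\) into frames for \(\bar\pi\).

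Now, let \((\cA,H,D;U)\) be a \(G\)-spectral triple for a principal \(G\)-\(C^\ast\)-algebra \(A\) in the sense of~\cite{CM}. Thus, \(D\) has compact resolvent, \(\Dom D\) consists of \(C^1\)-vectors, and frames over \(A\) exist by~\cite[Lemma 3.2]{SW17}. Approximate such a frame by a matrix \(W'\) over \(\cA\), and set \(W''\coloneqq\int_G\alpha_g(W')\pi(g)^{-1}\du g\). Then \(W''(W''^\ast W'')^{-1/2}\) is a frame over \(A\cap\Lip(D)\), so that this algebra is principal.

\begin{lemma}\label{framelem}
 If \(\cA\subset\Lip(T)\) is principal, then every \(\pi\in\widehat G\) has a frame with \(\norm{[T,W]}\leq C\wt\pi\), and hence with
 \[
  \forall\xi\in\Dom T\otimes V_\pi,\quad\norm{(T+\iu)W\xi}\leq\norm{(T+\iu)\xi}+C\wt\pi\norm\xi.
 \]
\end{lemma}

\begin{proof}
 If \(W_\sigma=(w^\sigma_{li})\) and \(W_\pi=(w^\pi_{kj})\) are frames, then \(W_\pi W_\sigma\coloneqq(w^\pi_{kj}w^\sigma_{li})\) is a frame for \(\sigma\otimes\pi\). Frames also restrict to subrepresentations. Apply the Leibniz rule to a product of at most \(C\wt\pi\) frames for generating representations.
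\end{proof}

\subsection{The sharp lower bound}

\begin{theorem}\label{sharpthm}
 Every \(G\)-spectral triple for a principal \(G\)-\(C^\ast\)-algebra satisfies \(\dim D\geq\frac12(m+\rk G)\). Equality holds for some exactly principal \(G\)-spectral triple with totally geodesic orbits.
\end{theorem}

\begin{proof}
 Fix a unit vector \(\xi\in\Dom D^G\). For \(\pi\in\widehat G\), let \(\Omega\in V_\pi\otimes\bar V_\pi\) be an invariant unit vector, and let \(W\) be as in Lemma~\ref{framelem}. The unit vector \(W(\xi\otimes\Omega)\in H(\bar\pi)\otimes K\) shows that \(D_{\bar\pi}\) has an eigenvalue of modulus at most \(C\wt\pi\). Hence, \(Z(D;s)\geq c\sum d_\pi\wt\pi^{-s}\), and \eqref{sums} gives the bound.

 For sharpness, let \(L_0\coloneqq\bigoplus_{\pi\in\widehat G}V_\pi\). For any representation \(V\), the multiplicity of \(\sigma\in\widehat G\) in \(L_0\otimes V\) is the number of irreducible summands \(\sigma'\) of \(V_\sigma\otimes\bar V\). Each satisfies \(d_\sigma\leq d_{\sigma'}\dim V\), so that there are at most \((\dim V)^2\). Thus, for each \(\pi\in\widehat G\), we can choose an equivariant isometry \(L_0\otimes V_\pi\to L_0\otimes\bC^{d_\pi^2}\). The entries of these isometries generate a principal \(\ast\)-algebra \(\cA\) of \(G\)-finite operators, with separable closure \(A\).

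 Enumerate \(\widehat G=\{\pi_k\}_{k\geq1}\), and set
 \[
  H'\coloneqq(\Cl_m\hotimes\Cl(\fg^\ast))\otimes L_0,\qquad H\coloneqq\bigoplus_k(H'\otimes V_{\pi_k})\hotimes\bC^{1|1}.
 \]
 The group acts diagonally, and the vertical algebra \(\Cl_m\hotimes\Cl(\fg^\ast)\otimes A\) acts through \(H'\). Let \(D_v\) be the vertical Dirac operator of~\cite[\S 2.2]{CM} for the constant vertical metric. Let \(D_h\) act on the \(k\)th summand as \(M_k>0\) times an odd self-adjoint unitary on \(\bC^{1|1}\). It supercommutes with \(D_v\) and with the vertical algebra. Hence, \(D\coloneqq D_v+D_h\) satisfies \(D^2=D_v^2+D_h^2\), it has the given vertical geometry and vanishing shape operator, and the strong connection conditions of~\cite[\S 2.4]{CM} hold trivially. The subspace \(H^G\) is cyclic for \(\cA\). It is separating for the vertical algebra, since an operator on \(H'\) that annihilates every \((H'\otimes V_{\pi_k})^G\) is zero. The density conditions follow from \(G\)-finiteness.

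 It remains to choose the \(M_k\). Let \(s_0\coloneqq\frac12(m+\rk G)\). On each summand, multiplicities are bounded, and the graph norm of \(D_v\) is equivalent to that of the square root of the Casimir operator~\cite[\S 1.3]{CM}. By \eqref{sums}, the contribution of the \(k\)th summand to \(Z(D;s)\) is finite for every \(s>s_0\), and it tends to \(0\) as \(M_k\to\infty\). Choose \(M_k\) to make it at most \(2^{-k}\) at \(s=s_0+1/k\). Then \(Z(D;s)<\infty\) for all \(s>s_0\).
\end{proof}

\subsection{Real structures and monogamy of entanglement}

Given a unit vector in a tensor product of Hilbert spaces, all but one finite-dimensional, let \(\Ent(X)\) be the von Neumann entropy of its reduced state on a set \(X\) of factors. Complementary sets have equal entropy, and~\cite{LR,OP}
\begin{gather}
 \Ent(X)-\Ent(K)\leq\Ent(XK)\leq\Ent(X)+\Ent(K),\label{araki}\\
 \Ent(K)+\Ent(K')\leq\Ent(XK)+\Ent(XK').\label{monogamy}
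\end{gather}
Moreover, for a unit vector \(\psi\in\Dom T\otimes X\), the Gibbs variational principle and concavity of the logarithm give
\begin{equation}\label{gibbs}
 \Ent(X)=\Ent(H)\leq\log Z(T;s)+s\log\norm{(T+\iu)\psi}.
\end{equation}

We also need to condition a finite-dimensional factor \(X\) on a von Neumann algebra \(\cM\) acting on the other factors. Let \(\Ent(X|\cM)\) be minus the relative entropy of \(\psi|_{\End X\otimes\cM}\) with respect to \(\Tr\otimes\psi|_\cM\). It equals \(\Ent(XK)-\Ent(K)\) if \(\cM=\End K\), and its modulus is at most \(\log\dim X\). It cannot decrease when the state is pulled back along a normal unital completely positive map into \(\cM\), and it obeys the chain rule \(\Ent(XV|\cM)=\Ent(X|\cM\otimes\End V)+\Ent(V|\cM)\); see~\cite[Ch.\ 5]{OP}. Using the chain rule in both orders gives the first relation below. The second is the duality formula for vector states; see~\cite{FBTSC} and~\cite[\S 3]{LvL}:
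\begin{equation}\label{duality}
 \Ent(X|\cM\otimes\End V)\geq\Ent(X|\cM)-2\log\dim V,\qquad\Ent(X|\cM')=-\Ent(X|\cM).
\end{equation}

\begin{proposition}\label{countprop}
 Let \(\cA\subset\Lip(T)\) be principal with a real structure, and suppose that \(Z(T^G;s)<\infty\). For \(\pi\in\widehat G\), the spectral projection of \(T_\pi\) for \([-\lambda,\lambda]\) has rank at most \(Cd_\pi(\lambda+\wt\pi)^{2s}\).
\end{proposition}

\begin{proof}
 Let \(\psi\in X\otimes H\otimes V_\pi\) be maximally entangled between an auxiliary space \(X\) and a finite-dimensional subspace of the range of this projection. Let \(W\) and \(W'\) be frames for \(\pi\) over \(\cA\) and \(\cA^\circ\), respectively, as in Lemma~\ref{framelem}. Let \(\cM\) and \(\cM^\circ\) be the weak closures of these algebras.

 The vector \(W\psi\) lies in \(X\otimes H^G\otimes K\), so that \eqref{gibbs} gives \(\Ent(XK)\leq\Sigma\coloneqq s\log(\lambda+\wt\pi)+C\). The map \(y\mapsto W^\ast(1\otimes y)W\) on \(\End K\) is unital and completely positive. Therefore, by \eqref{araki},
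 \[
  \Ent(X|\cM\otimes\End V_\pi)\leq\Ent(XK)-\Ent(K)\leq2\Sigma-\log\dim X.
 \]
 The same holds for \(\cM^\circ\). Since \(\cM^\circ\otimes1\subset(\cM\otimes\End V_\pi)'\), \eqref{duality} gives
 \[
  \Ent(X|\cM\otimes\End V_\pi)+\Ent(X|\cM^\circ\otimes\End V_\pi)\geq-2\log d_\pi.
 \]
 Hence, \(\log\dim X\leq2\Sigma+\log d_\pi\).
\end{proof}

\begin{theorem}\label{realthm}
 If a \(G\)-spectral triple for a principal \(G\)-\(C^\ast\)-algebra admits a real structure, then
 \[
  m\leq\dim D\leq m+2\dim D^G.
 \]
\end{theorem}

\begin{proof}
 Since \(\Dom D\) consists of \(C^1\)-vectors, the closed graph theorem gives \(1+D_\pi^2\geq c\wt\pi^2\). By Proposition~\ref{countprop}, for \(s>\dim D^G\) and \(\lambda\geq1\), the number of eigenvalues of \(D\) in \([-\lambda,\lambda]\) is at most \(C\lambda^{2s}\sum_{\wt\pi\leq C\lambda}d_\pi^2=O(\lambda^{m+2s})\). This is the upper bound.

 For the lower bound, suppose that \(Z(D;s)<\infty\). Fix an integer \(n\geq1\), on which constants may depend, and a unit vector \(\xi\in\Dom D^G\). Given \(\pi\in\widehat G\), use Lemma~\ref{framelem} to choose a frame \(W\) for \(\pi\) over \(A\cap\Lip(D)\) and a frame \(W'\) for \(\bar\pi\) over its conjugate by \(J\). Take \(n\) copies of the invariant unit vector \(\Omega\in V_\pi\otimes\bar V_\pi\). Let \(W_j\) apply \(W\) to \(H\) and the \(j\)th copy of \(V_\pi\), producing a factor \(K_j\). Let \(W_j'\) apply \(W'\) to \(H\) and the \(j\)th copy of \(\bar V_\pi\), producing \(K_j'\). Every \(W_i\) commutes with every \(W_j'\). Consider
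 \[
  \psi\coloneqq W_n'W_n\cdots W_1'W_1(\xi\otimes\Omega^{\otimes n}).
 \]
 Each unit vector \(\psi'\) used below satisfies \(\norm{(D+\iu)\psi'}\leq C\wt\pi\).

 First, apply the \(W_j'\) last. This shows that \(\psi\) has the same reduced state on \(K_1\cdots K_n\) as \(W_n\cdots W_1(\xi\otimes\Omega^{\otimes n})\). For the latter vector, the reduced state on \(\bar V_\pi^{\otimes n}\) is maximally mixed, so that \eqref{araki} and \eqref{gibbs} give
 \[
  \sum_j\Ent(K_j)\geq\Ent(K_1\cdots K_n)=\Ent(H\bar V_\pi^{\otimes n})\geq n\log d_\pi-s\log\wt\pi-C.
 \]
 The same bound holds for the \(K_j'\). Thus, for some \(j\),
 \[
  \Ent(K_j)+\Ent(K_j')\geq2\log d_\pi-\tfrac{2s}n\log\wt\pi-C.
 \]

 Next, let \(X\coloneqq K_1K_1'\cdots K_{j-1}K_{j-1}'\). The reduced state of \(\psi\) on \(XK_j\) is that of
 \[
  W_jW_{j-1}'W_{j-1}\cdots W_1'W_1(\xi\otimes\Omega^{\otimes j})\in H(\bar\pi)\otimes X\otimes K_j.
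 \]
 Hence, \(\Ent(XK_j)\leq\log Z(D_{\bar\pi};s)+s\log\wt\pi+C\). Applying \(W_j'\) before \(W_j\) instead, we get \(\Ent(XK_j')\leq\log Z(D_\pi;s)+s\log\wt\pi+C\). By \eqref{monogamy},
 \[
  \tfrac12\bigl(Z(D_\pi;s)+Z(D_{\bar\pi};s)\bigr)\geq\bigl(Z(D_\pi;s)Z(D_{\bar\pi};s)\bigr)^{1/2}\geq c\,d_\pi\wt\pi^{-s(1+1/n)}.
 \]
 Multiply by \(d_\pi\) and sum over \(\widehat G\). By \eqref{sums}, \(s(1+1/n)>m\) for every \(n\), so that \(s\geq m\).
\end{proof}

Both bounds are attained by \(G\) itself, as a bundle over a point. Additivity of dimension requires further hypotheses.

\begin{example}\label{nonadditive}
 Let \(G=\mathrm U(1)\) act on \(L_0\coloneqq\bigoplus_{j\in\bZ}\bC^{n_j}\) with weight \(j\) on the \(j\)th summand, where \(n_j\coloneqq\max(1,\max_{k\geq1}2^{k-|j-2^k|})\), and let \(N\) be the weight operator. Since \(n_{j\pm1}\leq2n_j\), the characters of weight \(\pm1\) have frames, whose entries generate a principal algebra. On \(L_0\otimes\bar L_0\otimes\bC^2\), let \(D\coloneqq N\otimes1\otimes\sigma_1+1\otimes\bar N\otimes\sigma_3\). The antiunitary that exchanges the first two factors and the two Pauli matrices is a real structure. Since \(\sum_{|j|\leq\lambda}n_j\asymp\lambda\) and \(\sum_{|j|\leq\lambda}n_j^2\asymp\lambda^2\), we have \(\dim D=\dim D^G=2\).
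\end{example}

\section{Heat asymptotics over Connes--Landi manifolds}\label{heatsec}

Classically, all associated bundles are controlled at once because their curvatures are the images of a single \(\fg\)-valued form. In this section, we recover the resulting estimates from the first-order condition.

\subsection{Real principal bundles}

Let \(M\) be a closed connected Riemannian spin manifold of dimension \(d\), with an isometric action of \(\bT^N\) lifted to the spin structure. Let \(\sS\) be the spinor bundle of a fixed graded \(\Cl_d\)-module, with Clifford action \(c\) and Dirac operator \(D_0\). Note that all non-scalar Clifford monomials are traceless on \(\sS\).

Fix an antisymmetric real matrix \(\theta\), and set \(e(k,l)\coloneqq\exp(\pi\iu\langle k,\theta l\rangle)\) for \(k,l\in\bZ^N\). Let \(P_k\) be the weight projections on \(L^2(M,\sS)\). For a smooth section \(x\) of \(\Cl(T^\ast M)\) with Fourier series \(\sum_lx_l\), set \(x_\theta\coloneqq\sum_{k,l}e(l,k)x_lP_k\). Let \(\Cl_\theta\) be the \(\ast\)-algebra of all \(x_\theta\), and let \(\cB\) and \(\Omega^2_\theta\) be the images in it of functions and of \(2\)-forms. Then \([D_0,f_\theta]=c(\du f)_\theta\), the algebra \(\Cl_\theta\) is generated by \(\cB\) and \([D_0,\cB]\), and \((\cB,L^2(M,\sS),D_0)\) is the \emph{Connes--Landi manifold} \(M_\theta\)~\cite{CL}. The \emph{deformed product} of tensor fields of weights \(k\) and \(l\) is \(e(k,l)\) times their usual product.

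\begin{definition}\label{bundledef}
 A \emph{real principal \(G\)-bundle} over \(M_\theta\) consists of a graded Hilbert space \(L\) with an even unitary representation \(U\) of \(G\), an odd \(G\)-invariant self-adjoint operator \(T\), and a principal algebra \(\cA\subset\Lip(T)\) of even \(G\)-finite operators, such that:
 \begin{enumerate}
  \item \((\cA^G,L^G,T^G)\) is the spectral triple \(M_\theta\);
  \item the \emph{strong connection condition} \([T,\cA]\subset\cA\,[T,\cA^G]\) holds;
  \item there is a real structure satisfying the \emph{first-order condition} \([[T,\cA],\cA^\circ]=0\).
 \end{enumerate}
\end{definition}

Here \(T\) is the horizontal Dirac operator. Let \(\sS_v\) be an irreducible graded module of \(\Cl_m\hotimes\Cl(\fg^\ast)\), of dimension \(2^m\), and let \(D_v\) be Kostant's cubic Dirac operator on \(\sS_v\hotimes L\). The \emph{total Dirac operator} is \(D\coloneqq D_v+1\hotimes T\). Its two summands anticommute, so that by~\cite{Kostant},
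\begin{equation}\label{square}
 D^2=1\otimes\Bigl(-\sum_a\du U(X_a)^2+|\rho|^2+T^2\Bigr).
\end{equation}

\begin{remark}
 Suppose that \(\Ad\) lifts to \(\mathrm{Spin}\). Then \((\cA,\sS_v\hotimes L,D)\) is an exactly principal \(G\)-spectral triple with totally geodesic orbits in the sense of~\cite{CM}. Conversely, any such spectral triple with constant vertical metric splits as \(D_v+1\hotimes T\), since its horizontal Dirac operator supercommutes with \(\End\sS_v\). Beyond fixing the base, Definition~\ref{bundledef} thus asks for reality and for the algebraic forms of principality and of the strong connection condition. We will not need the lift.
\end{remark}

\begin{example}\label{basicex}
 The Connes--Landi deformation of a \(\bT^N\)-equivariant principal bundle with invariant connection is a real principal bundle; this includes \(S^7_\theta\to S^4_\theta\). A second class of examples lives over commutative or noncommutative tori. Suppose that the canonical trace extends to a faithful invariant trace on a principal algebra \(\cA\), and that the canonical derivations lift to equivariant \(\ast\)-derivations \(\delta_j\) of \(\cA\). Then one can take \(T=\sum_j\delta_j\otimes c(\du x^j)\) on the tensor product of \(L^2(\cA)\) with the spinor module. This covers quantum Heisenberg manifolds and Example~\ref{torusex}.
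\end{example}

From now on, fix a real principal \(G\)-bundle over \(M_\theta\). Let \(A\) be the closure of \(\cA\), and let \(\cC\) be the \(\ast\)-algebra generated by \(\cA\) and \([T,\cA]\). By the strong connection condition and the Leibniz rule, \(\cC\) is spanned by products \(a[T,b_1]\cdots[T,b_k]\) with \(a\in\cA\) and \(b_i\in\cA^G\). Averaging over \(G\) shows that \(\cC^G\) is generated by \(\cA^G\) and \([T,\cA^G]\). Since \(L^G\) is cyclic for \(\cA^\circ\), the first-order condition makes it separating for the closure of \(\cC\). Thus, restriction to \(L^G\) gives isometric identifications
\[
 \cA^G=\cB,\qquad\cC^G=\Cl_\theta.
\]

\subsection{Associated vector bundles}

We use a spatial form of the splitting homomorphism of Connes--Dubois-Violette~\cite{CDV}. Let \(\cN\) be the twisted group von Neumann algebra generated by unitaries \(u_k\) with \(u_ku_l=e(k,l)u_{k+l}\). Let \(\tau\) denote both its canonical tracial state and the unnormalised extension to matrices. Set
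\[
 \iota(x)\coloneqq\mathcal U(x\otimes1)\mathcal U^\ast,\qquad\mathcal U\coloneqq\sum_kP_k\otimes u_k.
\]
Then \((\Tr\otimes\tau)\circ\iota=\Tr\), \(\iota(D_0)=D_0\otimes1\), and \(\iota(x_\theta)=\sum_lx_l\otimes u_l\).

Let \(W\) be a frame for \(\pi\), and let \(p\coloneqq WW^\ast\), a projection over \(\cB\). On \(L\otimes K\), we have
\begin{equation}\label{potential}
 WTW^\ast=pTp+W[T,W^\ast]p.
\end{equation}
The entries of the last term are \(G\)-invariant and lie in \(\cA[T,\cB]\), hence in \(\cB[T,\cB]\). This term is therefore \(c(\omega)_\theta\) for a matrix \(\omega\) of \(1\)-forms; it is self-adjoint and supported under \(p\). Now, \(W\) maps \(L(\pi)\) unitarily onto \(p(L^G\otimes K)\). Thus, \(\iota\) carries \(T_\pi\) to the Dirac operator of \(M\) twisted by a bundle of projective \(\cN\)-modules with Hermitian connection,
\[
 E_\pi\coloneqq\iota(p)(K\otimes\cN),\qquad\nabla_\pi\coloneqq\iota(p)\circ\du\circ\iota(p)+\sum_l\omega_l\otimes u_l.
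\]
Its rank \(r_\pi\coloneqq\tau(\iota(p))>0\) is constant on \(M\). Let \(F_\pi\) be its curvature, and define the \emph{Yang--Mills action}
\[
 \YM(\pi)\coloneqq\int_M\sum_{i<j}\tau\bigl((F_\pi)_{ij}^\ast(F_\pi)_{ij}\bigr).
\]
Here and below, components refer to local orthonormal bases.

The action of \(\Cl_\theta\) on \(L(\pi)\) becomes the contractive \(\ast\)-homomorphism \(\ell_\pi(x)\coloneqq\iota(WxW^\ast)\) into smooth sections of \(\Cl(T^\ast M)\otimes\End E_\pi\). It maps \(\cB\) to sections of \(\End E_\pi\), and \(\ell_\pi([T,b])=c(\nabla\ell_\pi(b))\). For a second frame \(W'\), the matrix \(W'W^\ast\) over \(\cB\) intertwines all these data, which are therefore compatible with direct sums.

The next result says that \(\ell_\pi\) behaves like pullback along a local isometry.

\begin{proposition}\label{rigidprop}
 The map \(f\mapsto\ell_\pi(f_\theta)\) extends to a linear map \(\ell_\pi\) from smooth covariant tensor fields on \(M\) to \(\End E_\pi\)-valued tensor fields, such that:
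 \begin{enumerate}
  \item \(\ell_\pi\) is multiplicative for the deformed product and commutes with covariant differentiation, permutations, and metric contractions;
  \item \(\sup_\pi\norm{\ell_\pi(Q)}_\infty<\infty\) for every \(Q\), and \(c(\ell_\pi(Q))=\ell_\pi(c(Q)_\theta)\) if \(Q\) is a form;
  \item the components of \(\ell_\pi(Q)\) commute with those of \(\nabla^kF_\pi\) for all \(k\geq0\).
 \end{enumerate}
\end{proposition}

\begin{proof}
 Let us first remove the deformation. Let \(\cP\subset C^\infty(M)\) be the algebra of functions with finite Fourier series, and let \(\bar u_l\) be the generators of the twisted group algebra for \(-\theta\). Then
 \[
  x\mapsto\tilde x\coloneqq\sum_l\ell_\pi((x_l)_\theta)\otimes\bar u_l
 \]
 is a \(\ast\)-homomorphism for the \emph{undeformed} product of Clifford sections with finite Fourier series. It sends \(c(\du f)\) to \(c(\nabla\tilde f)\), and \(\norm{\tilde x}\leq\sum_l\norm{x_l}_\infty\). In particular, \(\tilde f\) commutes with \(\tilde g\) and with the components of \(\nabla\tilde g\) for all \(f,g\in\cP\).

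 We use a special case of the Kleinecke--Shirokov theorem. If \(h=h^\ast\) and \([h,[h,Y]]=0\), then \([h,Y]=0\), because \(e^{\iu sh}Ye^{-\iu sh}=Y+\iu s[h,Y]\) is bounded in \(s\). Suppose that the components of a tensor field \(Y\) commute with all \(\tilde f\). For \(f\) real, \([\nabla_iY,\tilde f]=-[Y,\nabla_i\tilde f]\) commutes with \(\tilde f\), and so vanishes. By induction and the Leibniz rule, the components of every \(\nabla^jY\) commute with those of every \(\nabla^k\tilde f\).

 Taking \(Y=\tilde g\) shows that the components of all the \(\nabla^k\tilde f\) commute with each other. In particular, \([F_\pi,\tilde f]\), the antisymmetrisation of \(\nabla^2\tilde f\), commutes with \(\tilde f\), and so vanishes. Thus, \(\nabla^2\tilde f\) is symmetric, and we may also take \(Y=F_\pi\).

 Write \(\Gamma(f,g)\coloneqq\sum_i\nabla_if\,\nabla_ig\). The Clifford relations now give \(\Gamma(\tilde f,\tilde g)=\Gamma(f,g)^\sim\). Fix a point of \(M\) and a character \(\chi\) of the commutative \(C^\ast\)-algebra generated by the components of all \(\nabla^k\tilde f\) at that point. By our bound on \(\norm{\tilde x}\), the functionals \(\chi(\tilde f)\) and \(\chi(\nabla_i\tilde f)\) extend continuously to \(f\in C^\infty(M)\). The first is evaluation at some \(y\in M\), and the others are tangent vectors \(v_1,\dotsc,v_d\in T_yM\). Since \(\sum_iv_i(f)v_i(g)=\Gamma(f,g)(y)\), these vectors form an orthonormal basis. The identity
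 \[
  2\sum_{i,j}(\nabla^2f)_{ij}\nabla_ig\,\nabla_jh=\Gamma(g,\Gamma(f,h))+\Gamma(h,\Gamma(f,g))-\Gamma(f,\Gamma(g,h))
 \]
 uses only commutativity and symmetry of Hessians, so that it also holds for \(\tilde f,\tilde g,\tilde h\). Applying \(\chi\), we find that
 \begin{equation}\label{hessian}
  \chi\bigl((\nabla^2\tilde f)_{ij}\bigr)=(\nabla^2f)_y(v_i,v_j).
 \end{equation}

 The differentials of finitely many homogeneous functions span \(T^\ast M\). Hence, a tensor field with finite Fourier series has the form \(Q=\sum f_0\,\du f_1\otimes\cdots\otimes\du f_k\) with \(f_i\in\cP\). Set \(\tilde Q\coloneqq\sum\tilde f_0\,\nabla\tilde f_1\otimes\cdots\otimes\nabla\tilde f_k\). For every \(\chi\),
 \[
  \chi(\tilde Q_{i_1\cdots i_k})=Q_y(v_{i_1},\dotsc,v_{i_k}).
 \]
 Thus, \(\tilde Q\) is well-defined, its components are bounded by \(\norm Q_\infty\), and \(Q\mapsto\tilde Q\) respects products, permutations, and contractions. It respects \(c\) by antisymmetrisation, and it commutes with \(\nabla\) by \eqref{hessian} and the Leibniz rule. For \(Q\) of weight \(l\), define \(\ell_\pi(Q)\) by \(\tilde Q=\ell_\pi(Q)\otimes\bar u_l\). For general \(Q\), the series \(\sum_l\ell_\pi(Q_l)\) converges with all derivatives, uniformly in \(\pi\).
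\end{proof}

Now, let \(\sigma\) have frame \(W_\sigma\) and data \(p,\omega\), and set
\[
 \sF_\sigma\coloneqq p(\du p\wedge\du p+\du\omega)p+\omega\wedge\omega,
\]
computed with deformed products. Conjugating \eqref{potential} for \(\sigma\) by a frame for \(\pi\) shows that \(E_{\sigma\otimes\pi}=P(E_\pi\otimes K)\) and \(\nabla_{\sigma\otimes\pi}=P\nabla_\pi P+\ell_\pi(\omega)\), where \(P\coloneqq\ell_\pi(p)\). By Proposition~\ref{rigidprop},
\begin{equation}\label{tensor}
 F_{\sigma\otimes\pi}=PF_\pi+\ell_\pi(\sF_\sigma).
\end{equation}
In particular, \(c(F_\sigma)=\iota(c(\sF_\sigma)_\theta)\).

\begin{proposition}\label{growthprop}
 For all \(\pi\in\widehat G\), \(k\geq0\), and \(f\in C^\infty(M)\),
 \[
  \norm{\nabla^kF_\pi}_\infty\leq C_k\wt\pi,\qquad r_\pi=d_\pi,\qquad\int_M\tau(\ell_\pi(f))=d_\pi\int_Mf.
 \]
\end{proposition}

\begin{proof}
 Differentiate \eqref{tensor} \(k\) times using \(\nabla_{\sigma\otimes\pi}\). Since \(P(\nabla P)P=0\), part (3) of Proposition~\ref{rigidprop} shows that the first term gives \(P\nabla^kF_\pi\). The second gives the image under \(\ell_\pi\) of a matrix of tensor fields independent of \(\pi\). Hence, \(\norm{\nabla^kF_{\sigma\otimes\pi}}_\infty\leq\norm{\nabla^kF_\pi}_\infty+C_{k,\sigma}\). Iterating over generating representations proves the first claim.

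 Next, \(\ell_\pi\) intertwines the Laplacians, so that \(f\mapsto\int_M\tau(\ell_\pi(f))\) annihilates the range of the Laplacian of \(M\). Since \(M\) is connected, this functional is \(r_\pi\int_M\). Applying it to \(\tr p\) gives \(r_{\sigma\otimes\pi}=r_\sigma r_\pi\) for all representations; \(r\) is also additive.

 It remains to show that \(r_\pi=d_\pi\). For \(\sigma\in\widehat G\), apply Lemma~\ref{heatlem} with \(n=1\) and \(t=\varepsilon/\wt\sigma\), for a small fixed \(\varepsilon\), to get \(r_\sigma\leq C\Tr e^{-tT_\sigma^2}\). By Proposition~\ref{countprop}, \(r_\sigma\) is thus polynomially bounded in \(\wt\sigma\). So is \(r_\sigma^{-1}\), since \(r_\sigma r_{\bar\sigma}=r_{\sigma\otimes\bar\sigma}\geq1\), and so is \(d_\sigma\). For fixed \(\pi\), the irreducible summands \(\sigma\) of \(\pi^{\otimes n}\) satisfy \(\wt\sigma=O(n)\). Hence, \((r_\pi/d_\pi)^n=r_{\pi^{\otimes n}}/d_{\pi^{\otimes n}}\) and its inverse are polynomially bounded in \(n\), which forces \(r_\pi=d_\pi\).
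\end{proof}

\subsection{Weyl's law and Fubini's theorem}

By Proposition~\ref{growthprop}, Lemma~\ref{heatlem} applies to every \(E_\pi\) with \(\Lambda=C\wt\pi\). Thus, uniformly in \(\pi\in\widehat G\) and \(t>0\),
\begin{multline}\label{twisted}
 \frac{(4\pi t)^{d/2}}{\rk\sS}\Tr e^{-tT_\pi^2}=d_\pi\Bigl(\Vol(M)-\frac t{12}\int_M\scal+t^2\kappa_M\Bigr)+\frac{t^2}3\YM(\pi)\\+O\bigl(d_\pi(t\wt\pi)^3(1+t\wt\pi)^{d/2}\bigr),
\end{multline}
where \(\kappa_M\) depends only on \(M\). To sum over \(\pi\), let \(h_t(g)\coloneqq\sum_\pi d_\pi e^{-t(C_\pi+|\rho|^2)}\Tr\pi(g)\). The standard asymptotics of the heat kernel on \(G\) (see~\cite{Fegan}) give, as \(t\downarrow0\),
\begin{equation}\label{group}
 \begin{gathered}
 h_t(1)=\frac{\Vol(G)}{(4\pi t)^{m/2}}\bigl(1+O(t^2)\bigr),\qquad-\frac{X_aX_bh_t(1)}{h_t(1)}=\frac{\delta_{ab}}{2t}+O(1),\\
 \forall j\geq0,\quad\sum_\pi d_\pi^2\wt\pi^je^{-tC_\pi}=O(t^{-(m+j)/2}).
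 \end{gathered}
\end{equation}
Set \(\gamma\coloneqq2^m\rk\sS\,\Vol(G)(4\pi)^{-(d+m)/2}\) and
\[
 Y(t)\coloneqq\frac{2t}{h_t(1)}\sum_{\pi\in\widehat G}d_\pi e^{-t(C_\pi+|\rho|^2)}\YM(\pi).
\]
Finally, define a state \(\varphi\) on \(\cC\) by integrating first over \(G\) and then over \(M\): if \(\int_G\alpha_g(x)\,\du g=z_\theta\), let \(\varphi(x)\) be the mean over \(M\) of the scalar part of \(z\).

\begin{theorem}\label{weylthm}
 As \(t\downarrow0\), the function \(Y\) is bounded, and
 \begin{equation}\label{total}
  \Tr e^{-tD^2}=\gamma\,t^{-(d+m)/2}\Bigl(\Vol(M)-\frac t{12}\int_M\scal+\frac t6Y(t)+O(t^{3/2})\Bigr).
 \end{equation}
 In particular, \(\dim D=d+m\), and the number of eigenvalues of \(D\) in \([-\lambda,\lambda]\) is asymptotic to \(\gamma\Vol(M)\lambda^{d+m}/\Gamma(\frac{d+m}2+1)\). Moreover, for all \(x\in\cC\) and \(a\in\cA\),
 \[
  \lim_{t\downarrow0}\frac{\Tr\bigl((1\otimes x)e^{-tD^2}\bigr)}{\Tr e^{-tD^2}}=\varphi(x),\qquad\varphi(ax)=\varphi(xa).
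 \]
\end{theorem}

\begin{proof}
 By \eqref{square}, for \(x\in\cC^G\),
 \[
  \Tr\bigl((1\otimes x)e^{-tD^2}\bigr)=2^m\sum_\pi d_\pi e^{-t(C_\pi+|\rho|^2)}\Tr(xe^{-tT_\pi^2}).
 \]
 For \(x=1\), \eqref{twisted} and \eqref{group} give \eqref{total}. The function \(Y\) is bounded because \(\YM(\pi)\leq Cd_\pi\wt\pi^2\). Weyl's law follows by Karamata's Tauberian theorem.

 To compute the limit, we may average \(x\) over \(G\). By Propositions~\ref{rigidprop} and~\ref{growthprop}, we then have
 \[
  \int_M(\tr_{\sS}\otimes\tau)(\ell_\pi(x))=d_\pi\rk\sS\,\Vol(M)\,\varphi(x).
 \]
 Apply Lemma~\ref{heatlem} with \(n=1\) and sum as before; the relative error is \(O(t^{1/2})\).

 The last claim is Connes's hypertrace argument~\cite{Connes89}. By Duhamel's formula,
 \[
  [a,e^{-tD^2}]=t\int_0^1e^{-stD^2}\bigl(D[D,a]+[D,a]D\bigr)e^{-(1-s)tD^2}\,\du s.
 \]
 In Schatten norms, \(\norm{De^{-stD^2}}_{1/s}\leq(st)^{-1/2}(\Tr e^{-tD^2/2})^s\). H\"older's inequality therefore gives \(\norm{[a,e^{-tD^2}]}_1=O(t^{1/2}\Tr e^{-tD^2/2})=o(\Tr e^{-tD^2})\).
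\end{proof}

\section{The Yang--Mills term}\label{ymsec}

In the commutative case, \(\YM(\pi)\) is a quadratic form in \(\du\pi\). This fails in general, and we now determine exactly how. The result will identify the limit of \(Y(t)\).

\subsection{Curvature as a derivation}

As in the algebraic theory of \DJ{}ur\dj{}evi\'c~\cite{Durdevic}, we regard curvature as a derivation of the total algebra. Let \(\cF\) be the \(G\)-invariant operator on the \(G\)-finite vectors of \(L\) that acts on each \(L(\pi)\) by \(W_\pi^\ast c(\sF_\pi)_\theta W_\pi\). It commutes with \(\cB\) by Proposition~\ref{rigidprop}. Equation~\eqref{tensor}, for all \(\pi\) at once, says that \(W_\sigma\cF W_\sigma^\ast=p\cF+c(\sF_\sigma)_\theta\), and hence that
\[
 [W_\sigma,\cF]=c(\sF_\sigma)_\theta W_\sigma.
\]
A row \(x\) over \(\cA\) with \(\alpha_g(x)=x\sigma(g)\) equals \((xW_\sigma^\ast)W_\sigma\). Thus, the entries of frames span \(\cA\) as a left \(\cB\)-module, and
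\[
 \partial a\coloneqq[a,\cF]
\]
defines an equivariant derivation \(\partial:\cA\to\cA\,\Omega^2_\theta\,\cA\subset\cC\) that vanishes on \(\cB\). We call it the \emph{curvature}.

Let \(\cH\) be the completion of \(\cA\,\Omega^2_\theta\,\cA\) for the inner product \(\Vol(M)\varphi(x^\ast y)\). This is the space of square-integrable horizontal \(2\)-forms. By the last claim of Theorem~\ref{weylthm}, both left and right multiplication by \(A\) are bounded \(\ast\)-representations on \(\cH\). For matrices over \(\cH\), we sum the squared norms of the entries. The same claim gives
\begin{equation}\label{ymnorm}
 \norm{W_\pi^\ast\,\partial W_\pi}^2=\norm{W_\pi^\ast c(\sF_\pi)_\theta W_\pi}^2=\norm{c(\sF_\pi)_\theta}^2=\YM(\pi).
\end{equation}

Let \(\cK\coloneqq\{\xi\in\cH\mid b\xi=\xi b\text{ for all }b\in\cB\}\). For \(\xi\in\cK\), set
\[
 R(\pi_{ij})\xi\coloneqq(W_\pi^\ast\xi W_\pi)_{ij},\qquad\eta(\pi_{ij})\coloneqq(W_\pi^\ast\,\partial W_\pi)_{ij}.
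\]
Both lie in \(\cK\), because \(W_\pi bW_\pi^\ast\) is a matrix over \(\cB\) for \(b\in\cB\). Both are independent of the frame, because two frames differ by a partial isometry over \(\cB\). They are therefore compatible with direct sums and equivalences, and so define linear maps on \(\cO(G)\). Using product frames, we find that
\begin{equation}\label{cocycle}
 R(fh)=R(h)R(f),\qquad\eta(fh)=R(h)\eta(f)+f(1)\eta(h).
\end{equation}
The homomorphism \(R\) is the \emph{Miyashita--Ulbrich action} of Hopf--Galois theory~\cite{DT}.

\begin{lemma}\label{unitarylem}
 The map \(R\) is a unital \(\ast\)-representation of \(\cO(G)\) on \(\cK\).
\end{lemma}

\begin{proof}
 Let \(W\) be a frame for \(\pi\), let \(p\coloneqq WW^\ast\), and let \(\xi\in\cK\). The functional \(b\mapsto\langle\xi,b\xi\rangle\) is a positive trace on the closure of \(\cB\). It therefore takes the same value on all \(\bT^N\)-translates of \(p\), which are homotopic projections. The \(\bT^N\)-average of \(\tr p\) is the constant \(r_\pi=d_\pi\). Since \(W^\ast\xi p=W^\ast\xi\), it follows that
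 \[
  \sum_{i,j}\norm{R(\pi_{ij})\xi}^2=\norm{W^\ast\xi}^2=\langle\xi,(\tr p)\xi\rangle=d_\pi\norm\xi^2.
 \]

 Take \(\pi=\sigma\oplus\bar\sigma\) with \(\sigma\) faithful, so that \(\det\pi=1\) and the \(\pi_{ij}\) generate \(\cO(G)\) as an algebra. By Athavale's theorem~\cite{Athavale}, commuting operators \(R_k\) with \(\sum R_k^\ast R_k=1\) extend to commuting normal operators on a larger space that satisfy the same equation. A minimal such extension also satisfies every polynomial relation among the \(R_k\). Apply this to the \(d_\pi^{-1/2}R(\pi_{ij})\). Then \(R\) is the restriction to an invariant subspace of a unital homomorphism \(\tilde R\) from \(\cO(G)\) into a commutative \(C^\ast\)-algebra.

 Each character of this \(C^\ast\)-algebra sends \((\tilde R(\pi_{ij}))\) to a matrix \(z\) with \(\det z=1\) and \(\Tr z^\ast z=d_\pi\). By the equality case of the arithmetic--geometric mean inequality, \(z\) is unitary. Since \(\overline{\pi_{ij}}=(\pi^{-1})_{ji}\) in \(\cO(G)\), the map \(\tilde R\) preserves adjoints, and hence so does \(R\).
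\end{proof}

\subsection{The L\'evy--Khintchine formula}

We can now split \(\eta\) into Gaussian and jump parts, as in the work of Hunt~\cite{Hunt} and Sch\"urmann~\cite{Schurmann}. Call a derivation \(\cA\to\cH\) \emph{approximately inner} if it is a pointwise limit of derivations \(a\mapsto\xi a-a\xi\) with \(\xi\in\cK\).

\begin{theorem}\label{lkthm}
 There is a unique \(\Fcl=\sum_aF^a\otimes X_a\in\cH\otimes\fg\) such that each \(F^a\) commutes with \(A\) and \(\partial-\sum_aF^a\,\du\alpha(X_a)\) is approximately inner. Moreover, there is a positive measure \(\nu\) on \(G\setminus\{1\}\) with \(\int|g|^2\,\du\nu(g)<\infty\), such that for every representation \(\pi\),
 \begin{equation}\label{lk}
  \YM(\pi)=\Bigl\lVert\sum_aF^a\otimes\du\pi(X_a)\Bigr\rVert^2+\int\norm{\pi(g)-1}_{\mathrm{HS}}^2\,\du\nu(g).
 \end{equation}
\end{theorem}

\begin{proof}
 By Lemma~\ref{unitarylem}, \(R(f)=\int_Gf\,\du\sP\) for a projection-valued measure \(\sP\) on \(G\). For \(\xi\in\cK\) and any frame \(W\), we have \(W(W^\ast\xi W)=\xi W\). Thus, the range of \(\sP(\{1\})\) consists exactly of the vectors commuting with \(A\). Set \(\eta_0\coloneqq\sP(\{1\})\eta\) and \(\eta_1\coloneqq\eta-\eta_0\); both satisfy \eqref{cocycle}. In particular, \(\eta_0\) is a point derivation of \(\cO(G)\) at \(1\), so that \(\eta_0(f)=\sum_a(X_af)(1)F^a\) for unique \(A\)-central vectors \(F^a\).

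 Since \(\cO(G)\) is commutative, \eqref{cocycle} gives
 \[
  (R(h)-h(1))\eta_1(f)=(R(f)-f(1))\eta_1(h).
 \]
 Let \(f_j\) be the entries of \(\sigma-1\) for a faithful \(\sigma\). Set \(q\coloneqq\sum_j|f_j|^2\), which is comparable to \(|g|^2\), and \(\zeta\coloneqq\sum_jR(\bar f_j)\eta_1(f_j)\). Then \(R(q)\eta_1(f)=(R(f)-f(1))\zeta\). Hence, the vectors \(\xi_\varepsilon\coloneqq\int_{q>\varepsilon}q^{-1}\,\du\sP\,\zeta\) satisfy
 \[
  (R(f)-f(1))\xi_\varepsilon=\sP(\{q>\varepsilon\})\eta_1(f)\to\eta_1(f),\qquad\varepsilon\downarrow0.
 \]
 With \(\nu\coloneqq q^{-2}\langle\zeta,\sP(\cdot)\zeta\rangle\), it follows that \(\norm{\eta_1(f)}^2=\int|f-f(1)|^2\,\du\nu\). In particular, \(\int q\,\du\nu<\infty\). Since \(\eta_0\) and \(\eta_1\) have orthogonal ranges, \eqref{ymnorm} gives \eqref{lk}.

 Finally, a frame \(W\) for \(\pi\) satisfies \(\du\alpha(X_a)W=W\du\pi(X_a)\), so that
 \[
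  \partial W=W(W^\ast\partial W)=\sum_aF^a\,\du\alpha(X_a)W+\lim_{\varepsilon\downarrow0}(\xi_\varepsilon W-W\xi_\varepsilon).
 \]
 This extends to \(\cA\) by \(\cB\)-linearity. Uniqueness holds because \(\sP(\{1\})\) annihilates every \((R(f)-f(1))\xi\).
\end{proof}

We call \(\Fcl\) the \emph{classical part} of the curvature and write \(\norm\Fcl^2\coloneqq\sum_a\norm{F^a}^2\). By uniqueness, it is \(G\)-equivariant. For a classical bundle or its Connes--Landi deformation, it is the usual curvature form up to sign, and \(\nu=0\).

\subsection{The Kaluza--Klein theorem}

Call \(f\) a \emph{cutoff function} if \(f(x)=\int_0^\infty e^{-sx}\,\du\mu(s)\) for a signed measure \(\mu\) with finite absolute moments of all real orders, and set \(f_k\coloneqq\int s^{-k/2}\,\du\mu(s)\).

\begin{theorem}\label{kkthm}
 For every real principal \(G\)-bundle over \(M_\theta\) and every cutoff function \(f\), the spectral action of the total space satisfies, as \(\Lambda\to\infty\),
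 \begin{multline*}
  \Tr f(D^2/\Lambda^2)=\gamma f_{d+m}\Vol(M)\,\Lambda^{d+m}\\+\gamma f_{d+m-2}\Bigl(-\frac1{12}\int_M\scal+\frac16\norm\Fcl^2\Bigr)\Lambda^{d+m-2}+o(\Lambda^{d+m-2}).
 \end{multline*}
 For each fixed \(\pi\in\widehat G\), the twisted spectral action of the base satisfies
 \[
  \Tr f(T_\pi^2/\Lambda^2)-d_\pi\Tr f(D_0^2/\Lambda^2)=\frac{\rk\sS}{3(4\pi)^{d/2}}f_{d-4}\YM(\pi)\,\Lambda^{d-4}+O(\Lambda^{d-6}).
 \]
 The two are related by \eqref{lk}. If \(\fg\) is simple or one-dimensional, then
 \[
  \norm\Fcl^2=\lim_{\wt\pi\to\infty}\frac{m\YM(\pi)}{d_\pi C_\pi}=\inf_{\pi\in\widehat G\setminus\{1\}}\frac{m\YM(\pi)}{d_\pi C_\pi}.
 \]
\end{theorem}

\begin{proof}
 Insert \eqref{lk} into the definition of \(Y(t)\). By \eqref{group}, the Gaussian term contributes
 \[
  -2t\sum_{a,b}\langle F^a,F^b\rangle\frac{X_aX_bh_t(1)}{h_t(1)}=\norm\Fcl^2+O(t).
 \]
 For the jump term, use the estimate
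 \begin{equation}\label{jump}
  \norm{\pi(g)-1}^2_{\mathrm{HS}}\leq d_\pi\min(4,C_\pi|g|^2).
 \end{equation}
 By \eqref{group}, its contribution is at most \(C\int\min(t,|g|^2)\,\du\nu(g)\), which tends to \(0\) by dominated convergence. Thus, \(Y(t)\to\norm\Fcl^2\).

 The two expansions now follow by integrating \eqref{total} and \eqref{twisted} at \(t=s/\Lambda^2\) against \(\mu\). Dominated convergence applies because the remainders grow at most polynomially for large \(t\).

 If \(\fg\) is simple or one-dimensional, then \(\Tr(\du\pi(X_a)\du\pi(X_b))=-\delta_{ab}d_\pi C_\pi/m\), so that the Gaussian term equals \(d_\pi C_\pi\norm\Fcl^2/m\). The jump term is non-negative, and it is \(o(d_\pi C_\pi)\) by \eqref{jump} and dominated convergence.
\end{proof}

Let us finally check that the jump term does occur, and that it prevents any better error estimate.

\begin{example}\label{torusex}
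 Let \(M=\bR^2/\bZ^2\) and \(\theta=0\), and let \(\beta\) be translation by \((\vartheta,0)\). Let \(\cA\) be the algebraic crossed product of \(C^\infty(M)\) by \(\beta\), with implementing unitary \(u\) and the dual action of \(G=\bR/2\pi\bZ\). Fix a smooth real function \(w(x^1)\) with \(w'=\sum_{j\neq0}a_je^{2\pi\iu jx^1}\) and all \(a_j\neq0\). Lift the coordinate derivations by \(\delta_1u\coloneqq0\) and \(\delta_2u\coloneqq\iu uw\), as in Example~\ref{basicex}. Up to sign and translation, the character of weight \(\pm k\) has curvature \(\iu\sum_{0\leq n<k}\beta^n(w')\,\du x^1\wedge\du x^2\). Writing \(z_j\coloneqq e^{2\pi\iu j\vartheta}\), we get
 \[
  \YM(k)=k^2\sum_{z_j=1}|a_j|^2+\sum_{z_j\neq1}\frac{|a_j|^2}{|z_j-1|^2}\,|z_j^k-1|^2.
 \]
 Thus, \(\norm\Fcl^2=\sum_{z_j=1}|a_j|^2\) is positive for rational \(\vartheta\). For irrational \(\vartheta\), it vanishes even though the connection is not flat.

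 Now, let \(\varepsilon(t)>0\) be any function tending to \(0\) with \(t\). For fixed \(t\), the value \(Y(t)\) is continuous in \(\vartheta\). For each \(n\), the set of \(\vartheta\) such that \(Y(t)>\varepsilon(t)+t^{1/4}\) for some \(t<1/n\) is therefore open, and it contains the rationals. By Baire's theorem, some irrational \(\vartheta\) lies in all these sets. For this \(\vartheta\), \eqref{total} shows that the term \(o(t)\) in the heat expansion exceeds \(t\varepsilon(t)/6\) for arbitrarily small \(t\).
\end{example}

\section{Outlook}\label{outlook}

The results of \S\ref{dimsec} hold over any unital base, whereas the Kaluza--Klein theorem requires a Connes--Landi base and totally geodesic orbits. Example~\ref{nonadditive} shows that principality and reality alone do not even determine the dimension, but we do not know the full extent of this failure.

\begin{question}
 Which pairs \((\dim D^G,\dim D)\) occur in Theorem~\ref{realthm}?
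\end{question}

A variable vertical metric adds a scalar potential of size \(\wt\pi^2\) on the \(\pi\)th associated bundle, which is beyond the range of Lemma~\ref{heatlem}. Classically, it produces a nonlinear sigma model.

\begin{question}
 When the orbits are not totally geodesic, does the second heat coefficient still depend on the curvature only through its classical part?
\end{question}

\appendix
\section{A uniform heat expansion}

We record the dependence of the usual heat expansion on the twisting curvature. Let \(E\) be the range of a smooth projection over \(C^\infty(M,\cN)\), of rank \(r\). Give it a Hermitian connection with curvature \(F\) and Yang--Mills action \(\YM\). Let \(D_E\) be the twisted Dirac operator, and let \(\Phi_0=1,\Phi_1,\dotsc\) be its local heat coefficients.

\begin{lemma}[{cf.\ \cite[Ch.\ 2]{BGV}, \cite[\S 4.1]{Gilkey}}]\label{heatlem}
 For each \(n\geq1\), there exist \(k\) and \(C\), depending only on \(M\), \(\sS\), and \(n\), with the following property. Suppose that \(\Lambda\geq1\) and \(\norm{\nabla^iF}_\infty\leq\Lambda\) for \(i\leq k\). Then, for every continuous section \(x\) of \(\End(\sS\otimes E)\) and every \(t>0\),
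 \[
  \Bigl|(4\pi t)^{d/2}(\Tr\otimes\tau)(xe^{-tD_E^2})-\sum_{j<n}t^j\int_M(\tr_{\sS}\otimes\tau)(x\Phi_j)\Bigr|\leq Cr\norm x_\infty(t\Lambda)^n(1+t\Lambda)^{d/2}.
 \]
 For \(x=1\), the first three integrals are \(\rk\sS\) times
 \[
  r\Vol(M),\qquad-\frac r{12}\int_M\scal,\qquad r\kappa_M+\frac13\YM,
 \]
 where \(\kappa_M\) depends only on \(M\).
\end{lemma}

\begin{proof}
 We claim that \(\norm{\Phi_j}_\infty\leq C\Lambda^j\) for \(j<n\) and that the heat kernel \(k_t\) satisfies
 \begin{equation}\label{pointwise}
  \sup_{y\in M}\Bigl\lVert(4\pi t)^{d/2}k_t(y,y)-\sum_{j<n}t^j\Phi_j(y)\Bigr\rVert\leq C(t\Lambda)^n,\qquad0<t\leq\Lambda^{-1}.
 \end{equation}
 Multiply the metric by \(\Lambda\). This replaces \(t\) by \(t\Lambda\) and gives \(\norm{\nabla^iF}_\infty\leq1\), and the rescaled metrics have uniformly bounded geometry. It thus suffices to treat \(\Lambda=1\) with constants that depend only on bounds for the geometry.

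 In normal coordinates and radial gauge, the connection form has components \(\int_0^1\sum_isy^iF_{ij}(sy)\,\du s\). Hence, on balls of fixed radius, any prescribed number of derivatives of the coefficients of \(D_E^2\), and of the solutions of the transport equations, are uniformly bounded in operator norm once \(k\) is large. Let \(q_t\) be the usual cut-off parametrix, taken to order at least \(n+d/2\). Its error \(e_t\coloneqq(\partial_t+D_E^2)q_t\) is \(O(t^n)\) in supremum norm for \(t\leq1\). The \(L^1\)-norms of \(q_t\) and \(e_t\) in either variable are uniformly bounded, because these kernels are supported at bounded distance from the diagonal. Thus, the \(j\)th term of the Volterra series \(k-q=\sum_{j\geq1}(-1)^jq\ast e^{\ast j}\) has supremum norm at most \(t^n(Ct)^j/j!\). Only operator norms have been used, so that no constant depends on the fibre of \(E\). This proves the claim.

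 For \(t\Lambda\leq1\), the estimate follows by integrating \eqref{pointwise}. For \(t\Lambda>1\), it follows from
 \[
  (\Tr\otimes\tau)(e^{-tD_E^2})\leq(\Tr\otimes\tau)(e^{-D_E^2/\Lambda})\leq Cr\Lambda^{d/2}.
 \]

 Finally, \(D_E^2=\nabla^\ast\nabla+V\) with \(V=\frac14\scal+c(F)\). Let \(\Omega\) be the curvature of \(\sS\otimes E\). Gilkey's formulas are universal polynomial identities, valid for matrices of every size and hence for coefficients in \(\cN\). They read
 \[
  \Phi_1=\tfrac16\scal-V,\qquad\Phi_2=\tfrac12\Phi_1^2+\tfrac16\sum_{i<j}\Omega_{ij}^2+\tfrac16\nabla^\ast\nabla V+\phi,
 \]
 where \(\phi\) is a scalar function depending only on \(M\). The terms linear in \(F\) have vanishing spinor trace. The quadratic terms contribute \((\frac12-\frac16)\rk\sS\sum_{i<j}\tau(F_{ij}^\ast F_{ij})\).
\end{proof}

\end{document}
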